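\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{lem}[thm]{\bf Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{\bf Definition}
\newtheorem{rem}[thm]{\bf Remark}
\newtheorem{ex}[thm]{\bf Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\bF}{{\bf F}}
\newcommand{\bT}{{\bf T}}
\newcommand{\bK}{{\bf K}}
\newcommand{\bU}{{\bf U}}
\newcommand{\ba}{{\bf a}}

\begin{document}
\title[Symplectic Howe duality via Berele insertion]
{Combinatorial symplectic Howe duality via Berele insertion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Heo and Kwon that realizes Howe duality for the pairs $(\mathfrak g,{\rm Sp}_{2\ell})$ as a bijection from $2\ell$-tuples of columns over an arbitrary $\mathbb Z_2$-graded alphabet to pairs of a spinor tableau and a King tableau. We show that a tuple of columns lies in the spinor model exactly when Berele insertion sends its word to one particular King tableau. The bijection then consists in exchanging the insertion tableau while keeping the recording tableau. Only textbook facts on tableaux of type $A$ are assumed.
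\end{abstract}

\maketitle

\section{Introduction}

The RSK correspondence turns Howe duality for a pair of general linear groups into a bijection, whose generating function is the Cauchy identity. There is a parallel duality for the symplectic group (see \cite{H,HK}). To a $\mathbb Z_2$-graded linearly ordered set $\A$ one attaches a Lie (super)algebra $\mathfrak g_\A$ and a multiplicity-free $(\mathfrak g_\A,{\rm Sp}_{2\ell})$-module, with a basis indexed by the set $\bF_\A^\ell$ of $2\ell$-tuples of $\A$-semistandard columns. The irreducible characters on the two sides are described by Kwon's spinor model $\bT_\A(\la,\ell)$ \cite{K} and by King's tableaux $\bK(\la,\ell)$ \cite{King}. For every $\A$ and $\ell\geq1$, Heo and Kwon \cite[Theorems 7.7 and 7.10]{HK} constructed a weight-preserving bijection
\begin{equation}\label{eq:main}
\bF_\A^\ell\ \longrightarrow\ \bigsqcup_{\la}\ \bT_\A(\la,\ell)\times\bK(\la,\ell).
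\end{equation}
Their proof passes to a large even alphabet and to Kashiwara--Nakashima tableaux. It then combines the symplectic jeu de taquin of Sheats \cite{Sh}, the insertion of Lecouvey \cite{Le}, the tensor product rule for crystals of type $C$, and a bijection of Lee \cite{Lee}.

The aim of this paper is to construct an explicit bijection \eqref{eq:main}, in the same generality, without any of these tools. We encode $\bU\in\bF_\A^\ell$ by the sorted list of its entries and the word $w$ of their column numbers. Berele insertion \cite{B} sends $w$ to a King tableau $B(w)$ and a sequence of shapes $O(w)$. Let $H_\la$ be the King tableau of shape $\la$ whose $k$th row is filled with $\bar k$ for each $k$. Our key observation (Theorem \ref{thm:fibre}) is that
\begin{equation}\label{eq:key}
\bU\in\bT_\A(\la,\ell)\quad\Longleftrightarrow\quad B(w)=H_\la .
\end{equation}
To obtain \eqref{eq:main}, we record $B(w)$, replace it by $H_\la$, and undo the insertion along $O(w)$. The alphabet $\A$ constrains $w$ only through its descent set, which is determined by $O(w)$, so all gradings are handled at once. Our map agrees with that of \cite{HK} on the running example of that paper (Example \ref{ex:HK}). We do not prove that the two maps always agree, and we do not recover the description of the first component by symplectic sliding.

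Let us indicate what is taken from earlier work. Berele insertion was applied to Cauchy type identities by Sundaram \cite{Su} and Terada \cite{Te}, and more recently in \cite{KM,W2}; there the tableau paired with the King tableau is not a spinor tableau. The results of Section \ref{sec:Berele} are known from \cite{B,Su,RSW}, and we include short proofs. Viewing a cancellation as the deletion of two letters from the first column follows Watanabe \cite{W1,W2}. Tableaux that reduce to a fixed extremal King tableau occur as $\mathfrak k$-highest weight tableaux in \cite{NSW}. The translation of two-column slides into bracketing is also known \cite{La,K}. Lemma \ref{lem:cancel} was suggested by Kwon's theorem that the spinor model is stable under crystal operators \cite{K}, and by the appearance of King tableaux as highest weight elements in \cite{Lee,GGL}. What we add is the characterization \eqref{eq:key}, which we have not found in the literature, and the resulting proof of \eqref{eq:main}.

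Section \ref{sec:prel} lists the facts of type $A$ that we use. Section \ref{sec:spinor} rewrites the spinor model in terms of words, and Section \ref{sec:Berele} treats Berele insertion. In Section \ref{sec:RSK} we prove \eqref{eq:key} and deduce \eqref{eq:main} and the Cauchy type identity.

\section{Preliminaries}\label{sec:prel}

\subsection{Notations}
Fix $\ell\geq1$, and let $\cP_\ell$ be the set of partitions with at most $\ell$ parts. Rows of diagrams are numbered from the top. A \emph{word} $w=w_1\cdots w_N$ has letters in $[2\ell]=\{1,\dots,2\ell\}$. We write $m_i(w)$ for the number of letters $i$ in $w$, and $D(w)=\{\,t\mid w_t>w_{t+1}\,\}$ for its descent set.

Unless $\A$ is mentioned, a \emph{tableau} is an ordinary semistandard tableau with entries in $[2\ell]$. We identify it with its row word, obtained by reading the rows from bottom to top, each from left to right. Knuth equivalence is denoted by $\equiv$.

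For $1\leq i<2\ell$, match the letters of a word as brackets, with $i+1$ opening and $i$ closing. The unmatched letters form a subword $i^{\ph}(i+1)^{\ep}$, and we put $\ph_i(w)=\ph$ and $\ep_i(w)=\ep$. Thus $\ep_i(w)$ is the maximum of $m_{i+1}-m_i$ over the suffixes of $w$, and
\begin{equation}\label{eq:wt}
\ph_i(w)-\ep_i(w)=m_i(w)-m_{i+1}(w).
\end{equation}
If $\ep>0$, the operator $e_i$ changes the leftmost unmatched $i+1$ to $i$. The involution $s_i$ replaces the unmatched subword by $i^{\ep}(i+1)^{\ph}$. When $\ph=0$, it equals $e_i^{\ep}$ and changes every unmatched $i+1$ to $i$.

\subsection{Insertion and jeu de taquin}
We use the following standard facts; see \cite[Chapters 1, 2]{F} for the first two and \cite[Section 5.5]{LLT} for the third.
\begin{itemize}
\item[(A1)] Row insertion $T\leftarrow x$ and jeu de taquin slides are reversible. We have $(T\leftarrow x)\equiv Tx$, and slides preserve the Knuth class. A skew tableau is Knuth equivalent to its column word, obtained by reading the columns from left to right, each from bottom to top.
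\item[(A2)] If $x$ and then $y$ are row-inserted into a tableau, then $x>y$ if and only if the second new box is in a strictly lower row than the first.
\item[(A3)] If $w\equiv w'$, then $\ep_i(w)=\ep_i(w')$, $\ph_i(w)=\ph_i(w')$ and $s_iw\equiv s_iw'$. The operators $e_i$ and $s_i$ preserve descent sets, and they send a tableau to a tableau of the same shape.
\end{itemize}
The analogue of (A2) for slides is also well known.

\begin{lem}\label{lem:slides}
Apply two successive slides to a skew tableau, into inner corners in rows $i$ and $i'$. Suppose that they vacate outer boxes in rows $r$ and $r'$, respectively. Then $i'<i$ if and only if $r'<r$.
\end{lem}

\begin{proof}
A hole passes the letters in increasing order, so it suffices to treat a horizontal strip $\beta/\alpha$ filled with a single letter. Then $r=i+1$ if $\beta_{i+1}=\alpha_i$, and $r=i$ otherwise. Only two cases need attention. If $i'=i$ and $r=i+1$, then the first slide lowers both $\beta_{i+1}$ and $\alpha_i$ by one, so $r'=i+1$. If $i'=i-1$ and $r=i$, then the first slide lowers $\beta_i$ to a value less than $\alpha_{i-1}$, so $r'=i-1$.
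\end{proof}

\section{Spinor model and words}\label{sec:spinor}

\subsection{Spinor model of type $C$}
Let $\A=\A_0\sqcup\A_1$ be a linearly ordered set, whose elements are even or odd. A filling by elements of $\A$ is \emph{$\A$-semistandard} if its shape is a skew diagram, its rows and columns weakly increase, no even letter is repeated in a column, and no odd letter is repeated in a row. In a slide on such a filling, the hole is exchanged with the neighbour for which these conditions are kept.

Let $\bF_\A^\ell$ be the set of tuples $\bU=(U_{2\ell},\dots,U_1)$ of $\A$-semistandard columns, possibly empty. For columns $V,U$ and $d\geq0$, let $[V,U]_d$ be the filling with $V$ on the left and $U$ on the right, the bottom of $U$ being $d$ boxes higher than that of $V$.

For $a\geq0$, let $\bT_\A(a)$ be the set of $\A$-semistandard tableaux of the shapes $(2^c,1^a)$, $c\geq0$. Write $T\in\bT_\A(a)$ as $[T^{\tt L},T^{\tt R}]_a$. Sliding $a$ times into the box just below the right column turns $T$ into a tableau $[{}^{\tt L}T,{}^{\tt R}T]_0$.

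\begin{df}[\cite{K}, {\cite[Definition 3.2]{HK}}]\label{df:spinor}
For $\la\in\cP_\ell$, the \emph{spinor model} $\bT_\A(\la,\ell)$ consists of the tuples $(T_\ell,\dots,T_1)$ with $T_k\in\bT_\A(\la_k)$ such that
\[
[\,{}^{\tt R}T_{k+1},\,T_k^{\tt L}\,]_0\qquad\text{and}\qquad
[\,T_{k+1}^{\tt R},\,{}^{\tt L}T_k\,]_{\la_k-\la_{k+1}}
\]
are $\A$-semistandard for $1\leq k<\ell$. We regard it as a subset of $\bF_\A^\ell$ by putting $(U_{2k},U_{2k-1})=(T_k^{\tt L},T_k^{\tt R})$.
\end{df}

\subsection{Spinor words}
Given $\bU\in\bF_\A^\ell$, list the pairs $(a,i)$, one for each entry $a$ of each column $U_i$, in increasing order of $a$. Pairs with the same $a$ are listed in decreasing order of $i$ if $a$ is even, and in increasing order of $i$ if $a$ is odd. Let $\ba=(a_1\leq\dots\leq a_N)$ and $w=w(\bU)$ be the sequences of first and second coordinates. This identifies $\bF_\A^\ell$ with the set of pairs $(\ba,w)$ of equal length, with $\ba$ weakly increasing, such that
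\begin{equation}\label{eq:code}
\text{whenever $a_t=a_{t+1}$, we have $t\in D(w)$ if and only if $a_t$ is even.}
\end{equation}

\begin{lem}\label{lem:columns}
Let $\bU=(\ba,w)$, $1\leq i<2\ell$ and $d\geq0$.
\begin{itemize}
\item[(1)] $[U_{i+1},U_i]_d$ is $\A$-semistandard if and only if $\ep_i(w)\leq d$.
\item[(2)] If $d=\ep_i(w)>0$, then the slide of $[U_{i+1},U_i]_d$ into the box below $U_i$ changes $(\ba,w)$ into $(\ba,e_iw)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $v_p$ and $u_p$ be the $p$th entries from the bottom of $U_{i+1}$ and $U_i$. They correspond to the $p$th letters $i+1$ and $i$ from the right in $w$. By our ordering of the pairs, $v_q$ may stand to the left of $u_p$ in a row exactly when it precedes $u_p$ in $w$.

(1) The filling is $\A$-semistandard if and only if, whenever $p\geq1$ and $v_{p+d}$ exists, $u_p$ exists and comes after $v_{p+d}$ in $w$. This says that $m_{i+1}-m_i\leq d$ on every suffix of $w$.

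(2) The hole climbs the right column until the first $p$ for which $u_p$ is absent or precedes $v_{p+d-1}$. Such a $p$, with $v_{p+d-1}$ present, exists by (1) applied to $d-1$. Then $v_{p+d-1}$ moves to the right column, and the hole climbs the left one. This entry begins the shortest suffix with $m_{i+1}-m_i=d$, so it is the leftmost unmatched $i+1$. Since $D(e_iw)=D(w)$, the pair $(\ba,e_iw)$ satisfies \eqref{eq:code} and encodes the new tuple.
\end{proof}

For $\la\in\cP_\ell$, we call $w$ a \emph{$\la$-spinor word} if
\begin{align}
&\ph_{2k-1}(w)=0,\qquad \ep_{2k-1}(w)=\la_k &&(1\leq k\leq\ell),\tag{S1}\\
&\ep_{2k}(s_{2k+1}w)=0,\qquad \ep_{2k}(s_{2k-1}w)\leq\la_k-\la_{k+1} &&(1\leq k<\ell).\tag{S2}
\end{align}
By (A3), this property depends only on the Knuth class of $w$.

\begin{prop}\label{prop:spinor}
We have $\bU\in\bT_\A(\la,\ell)$ if and only if $w(\bU)$ is a $\la$-spinor word.
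\end{prop}

\begin{proof}
By Lemma \ref{lem:columns}(1) and \eqref{eq:wt}, the columns $U_{2k},U_{2k-1}$ form a tableau $T_k\in\bT_\A(\la_k)$ if and only if $\ep_{2k-1}-\ph_{2k-1}=\la_k\geq\ep_{2k-1}$, which is (S1). In that case, by Lemma \ref{lem:columns}(2), replacing these columns by ${}^{\tt L}T_k,{}^{\tt R}T_k$ changes $w$ into $s_{2k-1}w$. Now Lemma \ref{lem:columns}(1) with $i=2k$ turns the two conditions of Definition \ref{df:spinor} into (S2).
\end{proof}

\section{King tableaux and Berele insertion}\label{sec:Berele}

\subsection{Berele insertion}
We write King's letters $k$ and $\bar k$ as $2k-1$ and $2k$. A filling satisfies the \emph{King condition} if, for every $k$, all entries in row $k$ are at least $2k-1$. For $\la\in\cP_\ell$, let $\bK(\la,\ell)$ be the set of \emph{King tableaux}, that is, the tableaux of shape $\la$ satisfying this condition.

Let $K\in\bK(\la,\ell)$ and $x\in[2\ell]$, and put $T=(K\leftarrow x)$. A letter at least $2k-1$ that enters row $k$ can only bump a letter at least $2k+1$, unless it is $2k-1$ and bumps $2k$. If this exception never occurs, then $T$ is a King tableau, and we put $K*x=T$.

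Otherwise let $k$ be the first row in which it occurs. We say that the insertion \emph{cancels in row $k$}. The letter $2k$ is smaller than every entry of row $k+1$, so the rest of the insertion pushes the first column down and creates a new row. Hence the first column of $T$ has $2k-1$ and $2k$ in rows $k$ and $k+1$. Delete these two entries and move the entries below them up by one box. This leaves a filling $Z$ of $\la$ with a hole at $(k,1)$, whose rows below row $k$ are those of $K$. It has the following properties:
\begin{equation}\label{eq:Z}
\begin{gathered}
\text{apart from the hole, $Z$ is semistandard and satisfies the King condition,}\\
\text{and the entries above the hole are at most $2k-2$.}
\end{gathered}
\end{equation}
We define $K*x$ by sliding the hole out of $Z$. Entries move only up or left, so $K*x$ is a King tableau.

\begin{lem}\label{lem:step}
For $\la\in\cP_\ell$, the map $(K,x)\mapsto K*x$ is a bijection from $\bK(\la,\ell)\times[2\ell]$ to $\bigsqcup_\mu\bK(\mu,\ell)$, where $\mu\in\cP_\ell$ runs over the partitions differing from $\la$ by one box.
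\end{lem}

\begin{proof}
Reverse bumping moves entries up, so it preserves the King condition. Hence the pairs $(K,x)$ without cancellation correspond bijectively to the King tableaux of the shapes $\mu\supset\la$.

The pairs that cancel in row $k$ correspond bijectively to the fillings $Z$ of $\la$ with a hole at $(k,1)$ satisfying \eqref{eq:Z}. Indeed, given $Z$, put $2k-1$ in the hole and $2k$ below it, pushing the rest of the first column down. By \eqref{eq:Z} this gives a tableau $T$. Reverse bumping from the last box of its first column restores the rows of $Z$ below row $k$, then puts $2k$ into row $k$ in place of a $2k-1$, and continues upward. The result is a pair $(K,x)$ with $K$ a King tableau. Its first cancellation is in row $k$, because the first $k$ rows of $T$ satisfy the King condition.

Finally, let $K'\in\bK(\mu,\ell)$ with $\mu\subset\la$. Put a hole in $\la/\mu$ and slide it inward, stopping at $(1,1)$ or just before a move that would violate the King condition. Such a move would bring an entry at most $2k-2$ down into some row $k$. It can arise only in the first column, since a left neighbour of the hole would be at least $2k-1$ and would move instead. So we stop at a filling satisfying \eqref{eq:Z}. Conversely, sliding the hole out of such a filling $Z$ keeps the King condition at every stage, so the inward slide retraces it and stops exactly at $Z$.
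\end{proof}

For a word $w=w_1\cdots w_N$, put $K_0=\emptyset$ and $K_t=K_{t-1}*w_t$. Let $B(w)=K_N$, and let $O(w)$ be the sequence of shapes of $K_0,\dots,K_N$. An \emph{oscillating tableau of shape $\la$} is a sequence in $\cP_\ell$ from $\emptyset$ to $\la$ whose consecutive terms differ by one box. Iterating Lemma \ref{lem:step} gives Berele's theorem.

\begin{prop}\label{prop:Berele}
The map $w\mapsto(B(w),O(w))$ is a bijection from words to pairs consisting of a King tableau and an oscillating tableau of the same shape. For each $k$, the difference $m_{2k}-m_{2k-1}$ is the same for $w$ and $B(w)$.
\end{prop}

\subsection{Descents}
Put $\tau(K,x)=r$ if $K*x$ has one more box than $K$ in row $r$, and $\tau(K,x)=2\ell+1-r$ if it has one box fewer in row $r$.

\begin{prop}\label{prop:descent}
We have $x>y$ if and only if $\tau(K,x)<\tau(K*x,y)$. In particular, $O(w)$ determines $D(w)$.
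\end{prop}

\begin{proof}
Suppose first that the insertion of $x$ does not cancel. If that of $y$ does not cancel either, the claim is (A2). If it does, then the ordinary insertion of $y$ creates a new row, so $x>y$ by (A2), and both inequalities hold.

Now suppose that the insertion of $x$ cancels in row $k$, with $T$ and $Z$ as above. In $K\leftarrow x$ the letter $2k-1$ enters row $k$. Apply (A2) to $K$ and to the tableau formed by its rows $k,k+1,\dots$. We find that $x>y$ if and only if a letter less than $2k-1$ enters row $k$ in $T\leftarrow y$. Since $T$ and $K*x$ have the same first $k-1$ rows, this means that
\[
x>y\quad\Longleftrightarrow\quad\text{the insertion of $y$ into $K*x$ cancels in a row $k'<k$.}
\]
So if the insertion of $y$ does not cancel, then both inequalities fail.

It remains to treat the case where it cancels in some row $k'$. If the two insertions remove boxes from rows $r$ and $r'$, we must show that $k'<k$ if and only if $r'<r$. Put $m=\max(k-1,k')$, and call a letter \emph{small} if it is at most $2m$ and \emph{large} otherwise. Small letters lie in the first $m$ rows, and the bumping which produces the second hole involves only small letters. Each hole first passes small letters and then large ones. Thus the skew tableau of large letters of $Z$ undergoes two successive slides, into inner corners in rows $i$ and $i'$, say, where $k'\leq i'\leq m$. If $k'<k$, then $i=k=m+1>i'$. If $k'\geq k$, then $i\leq m=i'$. Lemma \ref{lem:slides} completes the proof.
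\end{proof}

\section{Symplectic RSK correspondence}\label{sec:RSK}

\subsection{Spinor words under Berele insertion}
For $\la\in\cP_\ell$, let $H_\la\in\bK(\la,\ell)$ be the tableau whose $k$th row is filled with $2k$ for each $k$.

\begin{lem}\label{lem:King}
A King tableau $K$ is a $\la$-spinor word if and only if $K=H_\la$.
\end{lem}

\begin{proof}
The word $H_\la=(2\ell)^{\la_\ell}\cdots4^{\la_2}2^{\la_1}$ satisfies (S1) and (S2). Conversely, let $K$ satisfy them. We show by induction on $k$ that $2k-1$ does not occur in $K$ and that $2k$ occurs only in row $k$. Then $K=H_\la$ by (S1).

Every letter $2k-1$ of $s_{2k-1}K$ lies in the first $k$ rows. If $k>1$, then by the first part of (S2) it precedes some $2k-2$, which is in row $k-1$ by induction. Hence every $2k-1$ of $s_{2k-1}K$ lies in row $k$. By (S1), these include all letters $2k-1$ of $K$. But a letter $2k-1$ in row $k$ of $K$ is preceded by no $2k$, so it would be unmatched, contrary to (S1). Therefore $K$ contains no $2k-1$. It follows that $s_{2k-1}$ changes every $2k$ into $2k-1$, so every $2k$ lies in row $k$.
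\end{proof}

\begin{lem}\label{lem:cancel}
Let $K$ be a King tableau, $x$ a letter and $u$ a word. Then $Kxu$ is a $\la$-spinor word if and only if $(K*x)u$ is.
\end{lem}

\begin{proof}
If there is no cancellation, the two words are Knuth equivalent. Suppose that the insertion cancels in row $j$. Let $C$ and $C'$ be the first columns of $T$ and $Z$, read upward, and let $R$ be the column word of their remaining columns. Sliding the hole of $Z$ up to $(1,1)$ gives a skew tableau with column word $C'R$ and rectification $K*x$. By (A1), we have $Kx\equiv CR$ and $K*x\equiv C'R$. So it suffices to compare
\[
w=CRu\qquad\text{and}\qquad w'=C'Ru .
\]
Here $C$ is strictly decreasing, and $C'$ is obtained from it by deleting the adjacent letters $2j,\,2j-1$. By \eqref{eq:Z}, the word $C$ contains at most one of $2j+1,\,2j+2$. If $j>1$, it contains at least one of $2j-3,\,2j-2$.

The deleted letters are matched with each other. Their deletion therefore does not affect the matching of the other letters for any odd index, and (S1) holds for $w$ if and only if it holds for $w'$. Assume that it holds. By \eqref{eq:wt}, condition (S2) for the index $k$ then takes the symmetric form
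\begin{equation}\label{eq:M}
M(w):=\max\bigl(\ph_{2k}(s_{2k-1}w),\ \ph_{2k}(s_{2k+1}w)\bigr)\ \leq\ m_{2k}(w)-m_{2k+2}(w).
\end{equation}
This involves only the letters $2k-1,\dots,2k+2$, so we may assume $k\in\{j,j-1\}$. Erase all other letters and rename these four as $1,2,3,4$, so that $M(w)=\max(\ph_2(s_1w),\ph_2(s_3w))$. Let $v$ be what remains of $Ru$.

By (S1), if $C$ contains $1$ then it contains $2$, and if it contains $3$ then it contains $4$. Hence $w$ is $21v$ or $421v$ when $k=j$, and $4321v$ or $432v$ when $k=j-1$. The operator $s_1$ changes the suffix $v$ in the same way in $w$ and in $w'$, and so does $s_3$. Let $p\geq0$ and $q\geq0$ be the values of $\ph_2$ on these two changed suffixes. Prefixing a word by $2$ raises $\ph_2$ by one, prefixing by $3$ lowers it by one unless it is zero, and $1,4$ have no effect. We obtain the following table, where ``matched'' refers to the index $1$ or $3$.
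\[
\begin{array}{lll|ll}
w & w' & & M(w) & M(w')\\ \hline
21v & v & & \max(p+1,q+1) & \max(p,q)\\
421v & 4v & \text{this $4$ matched} & \max(p+1,q+1) & \max(p,q)\\
421v & 4v & \text{this $4$ unmatched} & \max(p+1,q) & \max(p,q-1)\\ \hline
4321v & 21v & & \max(p,q) & \max(p+1,q+1)\\
432v & 2v & \text{this $2$ matched} & \max(p,q) & \max(p+1,q+1)\\
432v & 2v & \text{this $2$ unmatched} & \max(p-1,q) & \max(p,q+1)
\end{array}
\]
In passing from $w'$ to $w$, both $M$ and $m_2-m_4$ increase by one in the first three lines, and both decrease by one in the last three. Thus \eqref{eq:M} holds for $w$ if and only if it holds for $w'$.
\end{proof}

\begin{thm}\label{thm:fibre}
For $\bU\in\bF_\A^\ell$ and $\la\in\cP_\ell$, we have $\bU\in\bT_\A(\la,\ell)$ if and only if $B(w(\bU))=H_\la$.
\end{thm}

\begin{proof}
Let $w=w(\bU)$. Applying Lemma \ref{lem:cancel} to the words $K_tw_{t+1}\cdots w_N$ in turn, we see that $w$ is a $\la$-spinor word if and only if $B(w)$ is. Now use Proposition \ref{prop:spinor} and Lemma \ref{lem:King}.
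\end{proof}

\subsection{RSK correspondence}
Put $\sigma=s_1s_3\cdots s_{2\ell-1}$. The King condition allows $2k-1$ and $2k$ in the same rows, so by (A3) $\sigma$ is an involution of $\bK(\la,\ell)$. It exchanges $m_{2k-1}$ and $m_{2k}$, and we use it only to match the weight convention of \cite{HK}. That convention is
\[
{\bf x}^{\bU}=\prod_t x_{a_t},\qquad
{\bf z}^{\bU}=\prod_{k=1}^\ell z_k^{\,|U_{2k}|-|U_{2k-1}|},\qquad
{\bf z}^{K}=\prod_{k=1}^\ell z_k^{\,m_{2k-1}(K)-m_{2k}(K)},
\]
where $\bU=(\ba,w)$, $K$ is a King tableau, and $|U_i|$ is the height of $U_i$.

Let $\bU=(\ba,w)\in\bF_\A^\ell$, and let $\la$ be the shape of $B(w)$. By Proposition \ref{prop:Berele}, there is a unique word $w^\natural$ with
\[
B(w^\natural)=H_\la,\qquad O(w^\natural)=O(w).
\]
It is computed by undoing the insertions from $H_\la$ along $O(w)$, as in Lemma \ref{lem:step}. Define
\[
{\tt P}(\bU)=(\ba,w^\natural),\qquad {\tt Q}(\bU)=\sigma B(w).
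\]

\begin{thm}\label{thm:RSK}
For every $\mathbb Z_2$-graded linearly ordered set $\A$ and every $\ell\geq1$, the map $\bU\mapsto({\tt P}(\bU),{\tt Q}(\bU))$ is a bijection
\[
\bF_\A^\ell\ \longrightarrow\ \bigsqcup_{\la}\ \bT_\A(\la,\ell)\times\bK(\la,\ell),
\]
where $\la$ runs over the partitions in $\cP_\ell$ with $\bT_\A(\la,\ell)\neq\emptyset$. It satisfies ${\bf x}^{\bU}={\bf x}^{{\tt P}(\bU)}$ and ${\bf z}^{\bU}={\bf z}^{{\tt Q}(\bU)}$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:descent}, we have $D(w^\natural)=D(w)$. So $(\ba,w^\natural)$ satisfies \eqref{eq:code}, and it lies in $\bT_\A(\la,\ell)$ by Theorem \ref{thm:fibre}.

Conversely, let $(\ba,w')\in\bT_\A(\la,\ell)$ and $K\in\bK(\la,\ell)$. By Theorem \ref{thm:fibre}, we have $B(w')=H_\la$, so $O(w')$ has shape $\la$. Let $w$ be the unique word with $B(w)=\sigma K$ and $O(w)=O(w')$. Then $D(w)=D(w')$, so $(\ba,w)\in\bF_\A^\ell$, and this is the unique preimage of $((\ba,w'),K)$.

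The first weight identity holds because $\ba$ is unchanged. The second follows from $|U_i|=m_i(w)$ and Proposition \ref{prop:Berele}.
\end{proof}

\begin{ex}\label{ex:HK}
Let $\ell=3$ and $\A=\{1<2<3<4<1'<2'<3'\}$, where the primed letters are odd. Writing each column from top to bottom, take the tuple of \cite[Example 7.6]{HK},
\[
\bU=(\,3\,1',\ \ 2\,4\,2',\ \ 1\,2\,1'3',\ \ 1\,3\,2',\ \ 1'1',\ \ 2\,2'2'3'\,).
\]
Then $w=43\ 541\ 63\ 5\ 2246\ 1135\ 14$, and $B(w)$ has rows $114$, $55$, $6$. The nonempty shapes in $O(w)$ are
\[
1,\ 11,\ 21,\ 22,\ 21,\ 31,\ 311,\ 321,\ 32,\ 321,\ 421,\ 521,\ 421,\ 321,\ 32,\ 33,\ 32,\ 321 .
\]
Undoing the insertions from $H_{(3,2,1)}$ gives $w^\natural=43\ 652\ 64\ 5\ 2246\ 1134\ 22$. Hence
\[
{\tt P}(\bU)=(\,2\,3\,1',\ \ 2\,4,\ \ 1\,3\,1'2',\ \ 1\,2',\ \ 2\,1'1'3'3',\ \ 2'2'\,).
\]
The tableau ${\tt Q}(\bU)$ has rows $223$, $56$, $6$, that is, $\bar1\,\bar1\,2$, $\ 3\,\bar3$, $\ \bar3$ in King's letters. This is the pair found in \cite[Example 7.8]{HK}.
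\end{ex}

\subsection{Cauchy type identity}
Let $S_{(\la,\ell)}({\bf x})=t^\ell\sum_{\bU\in\bT_\A(\la,\ell)}{\bf x}^{\bU}$ and $sp_\la({\bf z})=\sum_{K\in\bK(\la,\ell)}{\bf z}^K$, where $t$ is a further variable.

\begin{cor}
For every $\A$ and $\ell\geq1$, we have
\[
t^\ell\prod_{k=1}^\ell
\frac{\prod_{a\in\A_0}(1+x_az_k)(1+x_az_k^{-1})}{\prod_{a\in\A_1}(1-x_az_k)(1-x_az_k^{-1})}
=\sum_{\la\in\cP_\ell}S_{(\la,\ell)}({\bf x})\,sp_\la({\bf z}).
\]
\end{cor}

\begin{proof}
A column is a finite multiset in $\A$ without repeated even letters. So the left-hand side is $t^\ell\sum_{\bU\in\bF_\A^\ell}{\bf x}^{\bU}{\bf z}^{\bU}$, and Theorem \ref{thm:RSK} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} A. Berele, \emph{A Schensted-type correspondence for the symplectic group}, J. Combin. Theory Ser. A \textbf{43} (1986), 320--328.

\bibitem{F} W. Fulton, \emph{Young tableaux}, Cambridge University Press, 1997.

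\bibitem{GGL} T. Gerber, J. Guilhot, C. Lecouvey, \emph{Generalised Howe duality and injectivity of induction: the symplectic case}, arXiv:2110.04029.

\bibitem{HK} T. Heo, J.-H. Kwon, \emph{Combinatorial Howe duality of symplectic type}, arXiv:2008.05093.

\bibitem{H} R. Howe, \emph{Remarks on classical invariant theory}, Trans. Amer. Math. Soc. \textbf{313} (1989), 539--570.

\bibitem{King} R. C. King, \emph{Weight multiplicities for the classical groups}, Lecture Notes in Phys. \textbf{50}, Springer, 1976, 490--499.

\bibitem{KM} M. Kobayashi, T. Matsumura, \emph{RSK correspondence for King tableaux with Berele insertion}, preprint (2025).

\bibitem{K} J.-H. Kwon, \emph{Super duality and crystal bases for quantum orthosymplectic superalgebras}, Int. Math. Res. Not. (2015), arXiv:1301.1756.

\bibitem{La} A. Lascoux, \emph{Double crystal graphs}, in: Studies in memory of Issai Schur, Progr. Math. \textbf{210}, Birkh\"auser, 2003.

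\bibitem{LLT} A. Lascoux, B. Leclerc, J.-Y. Thibon, \emph{The plactic monoid}, Chapter 5 of M. Lothaire, Algebraic combinatorics on words, Cambridge University Press, 2002.

\bibitem{Le} C. Lecouvey, \emph{Schensted-type correspondence, plactic monoid, and jeu de taquin for type $C_n$}, J. Algebra \textbf{247} (2002), 295--331.

\bibitem{Lee} S. J. Lee, \emph{Crystal structure on King tableaux and semistandard oscillating tableaux}, arXiv:1910.04459.

\bibitem{NSW} S. Naito, Y. Suzuki, H. Watanabe, \emph{A proof of the Naito--Sagaki conjecture via the branching rule for $\imath$quantum groups}, arXiv:2502.07270.

\bibitem{RSW} M. Rubey, B. E. Sagan, B. W. Westbury, \emph{Descent sets for symplectic groups}, J. Algebraic Combin. \textbf{40} (2014), arXiv:1303.5850.

\bibitem{Sh} J. T. Sheats, \emph{A symplectic jeu de taquin bijection between the tableaux of King and of De Concini}, Trans. Amer. Math. Soc. \textbf{351} (1999), 3569--3607.

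\bibitem{Su} S. Sundaram, \emph{The Cauchy identity for ${\rm Sp}(2n)$}, J. Combin. Theory Ser. A \textbf{53} (1990), 209--238.

\bibitem{Te} I. Terada, \emph{A Robinson--Schensted-type correspondence for a dual pair on spinors}, J. Combin. Theory Ser. A \textbf{63} (1993), 90--109.

\bibitem{W1} H. Watanabe, \emph{Symplectic tableaux and quantum symmetric pairs}, arXiv:2308.01718.

\bibitem{W2} H. Watanabe, \emph{Berele row-insertion and quantum symmetric pairs}, arXiv:2509.00853.

\end{thebibliography}

\end{document}
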